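\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{On the cardinality of Chebyshev sets in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in {\sf ZFC} that every Chebyshev set with more than one point in a
real Banach space has cardinality at least $2^\omega$. Consequently, no Banach
space of density less than $2^\omega$ contains a nontrivial discrete Chebyshev
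set, and Klee's example of 1981 has the least possible size. Koszmider and
Szewczak recently obtained these conclusions for $\ell_1(\kappa)$ with its
usual norm.

Completeness is essential. For normed spaces we show that the exact threshold
is the least size $\aT$ of a nontrivial partition of $[0,1]$ into closed sets,
which is consistently smaller than $2^\omega$. We also prove that a
superreflexive space, of any density, has no nontrivial discrete Chebyshev set.
\end{abstract}

\maketitle

\section{Introduction}

Sierpi\'nski \cite{sierpinski} showed that a partition of $[0,1]$ into two or
more nonempty closed sets has to be uncountable. The least cardinality of such
a partition is denoted by $\aT$. It equals $2^\omega$ under Martin's axiom,
while Stern \cite{stern} proved the consistency of $\aT=\omega_1<2^\omega$.
An account of this cardinal can be found in \cite{brian}.

The cardinal $\aT$ gives a lower bound in approximation theory. A subset $D$ of
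a normed space $X$ is a \emph{Chebyshev set} if each $x\in X$ has exactly one
nearest point $Px$ in $D$. We call $D$ \emph{nontrivial} if it has at least two
points. The \emph{Voronoi cells} $V(d)=P^{-1}(d)$, for $d\in D$, form a
partition of $X$ into closed star-shaped sets. Intersecting them with a segment
which joins two points of $D$, we see that
\begin{equation}\label{eq:lower}
|D|\geq\aT\quad\text{for every nontrivial Chebyshev set $D$.}
\end{equation}

Chebyshev sets in uniformly convex Banach spaces are connected (see
\cite{vlasov,alimov}), although a recent preprint \cite{nonconvex} constructs
nonconvex ones in Hilbert space. Dunham \cite{dunham} found a nontrivial
Chebyshev set with an isolated point in $C[0,1]$. Klee \cite{klee} went much
further. For infinite $\kappa$ with $\kappa^\omega=\kappa$ he partitioned
$\ell_1(\kappa)$ into closed unit balls, whose centers then form a discrete
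Chebyshev set. The smallest of his examples has cardinality $2^\omega$, and he
raised the issue of how far the hypothesis on $\kappa$ is needed.

The known obstructions below $2^\omega$ rest on convexity of the tiles. Klee
excluded nontrivial disjoint convex tilings of spaces of density less than
$2^\omega$ \cite[Proposition 3.3]{klee}. De Bernardi, Russo, Sezgek and Somaglia
\cite{drss} excluded all tilings of $\ell_1(\kappa)$ by balls for infinite
$\kappa<2^\omega$. Koszmider and Szewczak \cite[Proposition 5.2]{ks} showed that
nontrivial Chebyshev sets in $\ell_1(\kappa)$ have at least $2^\omega$ points.
They use the fact that, for the usual norm, Voronoi cells meet lines parallel to
the coordinate axes in intervals.

For a general norm the cells need not be convex in any fixed direction, and
being star-shaped is no obstruction. Indeed, the main result of \cite{ks} is that
consistently $2^\omega$ is large and $\ell_1(\omega_1)$ has a disjoint tiling by
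star-shaped bodies, which surround the compact pieces of a proximinal set. This
leaves open whether some Banach space can consistently contain a discrete
Chebyshev set, or any nontrivial Chebyshev set, of cardinality less than
$2^\omega$. We show that this never happens.

\begin{theorem}\label{thm:main}
Suppose that $D$ is a nontrivial Chebyshev set in a Banach space. Then $D$ has
at least $2^\omega$ isolated points, or the set of accumulation points of $D$ is
nonempty and perfect. In particular, $|D|\geq2^\omega$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofmain}.
\end{proof}

This determines the densities in which Klee's phenomenon occurs.

\begin{theorem}\label{thm:density}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa\geq2^\omega$.
\item $\ell_1(\kappa)$ contains a nontrivial discrete Chebyshev set.
\item Some Banach space of density $\kappa$ contains a nontrivial discrete
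Chebyshev set.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\kappa\geq 2^\omega$, then $\ell_1(\kappa)$ is the $\ell_1$-sum of
$\ell_1(2^\omega)$ and another space, and Klee's set in the first summand is
Chebyshev in the sum. So (1) implies (2), which implies (3). A discrete subset
of a metric space of density $\kappa$ has at most $\kappa$ points, so (3)
implies (1) by Theorem~\ref{thm:main}.
\end{proof}

Without completeness the bound \eqref{eq:lower} turns out to be exact. Below
$c_{00}(\kappa)$ is the space of finitely supported real functions on $\kappa$,
and $B(x,r)$ is a closed ball.

\begin{theorem}\label{thm:normed}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item $\kappa\geq\aT$.
\item For some norm on $c_{00}(\kappa)$ equivalent to $\|\cdot\|_1$ there is a
Chebyshev set $D$ such that $B(d,1)\subseteq V(d)\subseteq B(d,2)$ for all
$d\in D$.
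\item Some normed space of density $\kappa$ contains a nontrivial discrete
Chebyshev set.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) is proved in Section~\ref{sec:normed}. Clearly (2) implies
(3), and (3) implies (1) by \eqref{eq:lower}.
\end{proof}

So in Stern's model there is a normed space of density $\omega_1<2^\omega$ with
a nontrivial uniformly discrete Chebyshev set. For normed spaces the last
assertion of Theorem~\ref{thm:main} is equivalent to $\aT=2^\omega$, and hence
independent of {\sf ZFC}. In particular, Theorem~\ref{thm:main} cannot be proved
just by counting the cells which meet a line or a finite-dimensional subspace.

Besides a large density, Klee's example has a special geometry. De Bernardi,
Russo and Somaglia \cite{drs} renormed $\ell_2(2^\omega)$ so that it is tiled by
unit balls, which are allowed to touch. Our last result shows that no renorming
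of a Hilbert space has a nontrivial discrete Chebyshev set.

\begin{theorem}\label{thm:super}
For every superreflexive Banach space $X$ there is $C>0$ with the following
property. If $a,b$ are distinct points of a Chebyshev set $D\subseteq X$, then
$D$ has an accumulation point in $B(a,C\|a-b\|)$. In particular, $X$ contains no
nontrivial discrete Chebyshev set.
\end{theorem}
\begin{proof}
See Section~\ref{sec:super}.
\end{proof}

Section~\ref{sec:prelim} introduces the distance $h(x)$ from $x$ to
$D\setminus\{Px\}$, on which the proof of Theorem~\ref{thm:main} in
Section~\ref{sec:main} is based. We work near points where $h$ decreases with
slope less than one. Close to each such point we find two others which have at
most one almost nearest point in common. Iterating this gives a Cantor set on
which $P$ is injective. Sections~\ref{sec:super} and~\ref{sec:normed} are
independent of Section~\ref{sec:main} and of each other. We do not know the
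answers to the following.

\begin{question}$ $
\begin{enumerate}
\item Can a reflexive space contain a nontrivial discrete Chebyshev set?
\item Suppose that a Banach space of infinite density $\kappa$ contains a
discrete Chebyshev set whose Voronoi cells have uniformly bounded diameters.
Must $\kappa^\omega=\kappa$?
\end{enumerate}
\end{question}

\section{Preliminaries}\label{sec:prelim}

All spaces are real. We write $U(x,r)$ for an open ball, $1_k$ for the $k$-th
unit vector, and $D'$ for the set of accumulation points of $D$. Apart from
elementary convex analysis we use three known results.

\begin{theorem}[Ekeland \cite{ekeland}]\label{thm:ekeland}
Let $X$ be a Banach space, $h\colon X\to[0,\infty)$ be continuous, $x\in X$ and
$L>0$. Then there is $z\in X$ such that $h(z)+L\|x-z\|\leq h(x)$ and
$h(w)\geq h(z)-L\|w-z\|$ for all $w\in X$.
\end{theorem}

\begin{theorem}[Pisier \cite{pisier}]\label{thm:pisier}
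For every superreflexive space $X$ there are $p>1$ and $M>0$ such that
$\mathbb{E}\|\sum_{k=1}^n\xi_k\|^p\leq M^p\sum_{k=1}^n\mathbb{E}\|\xi_k\|^p$
for every $X$-valued martingale difference sequence $\xi_1,\dots,\xi_n$.
\end{theorem}

\begin{theorem}[{Brian \cite[Section 2]{brian}}]\label{thm:brian}
Every uncountable Polish space can be partitioned into $\aT$ compact sets.
\end{theorem}

Let $D$ be a nontrivial Chebyshev set in a normed space $X$. Note that $D$ is
closed. Define
$$
h(x)=\dist(x,D\setminus\{Px\}).
$$
Let $\Omega$ be the set of all $x\in X$ for which there is $\beta>0$ such that
$h(z)\leq\|z-d\|$ whenever $z\in B(x,\beta)$ and $d\in D\setminus\{Px\}$.

\begin{lemma}\label{lem:h}$ $
\begin{enumerate}
\item $h(x)=\inf\{\max(\|x-a\|,\|x-b\|):a,b\in D,\ a\neq b\}$. Hence $h$ is
$1$-Lipschitz and vanishes exactly on $D'$.
\item $\|x-Px\|\leq h(x)<\|x-d\|$ for all $d\in D\setminus\{Px\}$. Hence
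$V(d)=\{x:\|x-d\|\leq h(x)\}$, and for every $\eps>0$ infinitely many $d\in D$
satisfy $\|x-d\|<h(x)+\eps$.
\item $\Omega$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that one of two distinct points of $D$ differs from $Px$, and that
we may take $a=Px$.

For (2), suppose that $d\neq Px$ and $\|x-d\|=h(x)$. By continuity there is $z$
on the segment $[x,d]$ with $\|z-Px\|=\|z-d\|=h(x)-\|x-z\|$. Every
$d'\in D\setminus\{Px\}$ satisfies $\|z-d'\|\geq h(x)-\|x-z\|$. So both $Px$ and
$d$ are nearest to $z$, a contradiction.

For (3), let $W$ be nonempty and open. If $\|x-Px\|<h(x)$ for some $x\in W$,
then $\|z-Px\|<h(z)$ for $z$ near $x$. By (2), $P$ is constant near $x$, and so
$x\in\Omega$. Otherwise $h=\dist(\cdot,D)$ on $W$, and so $W\subseteq\Omega$.
\end{proof}

\section{Negative results below the continuum}\label{sec:main}

In this section $D$ is a nontrivial Chebyshev set in a Banach space $X$.

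\subsection{Stable points}

Variational principles are a standard tool for nearest points; see, e.g.,
\cite{bf}. Here we apply Theorem~\ref{thm:ekeland} to $h$.

\begin{definition}
A point $y\in X$ is \emph{stable} if $h(y)>0$ and there is $L\in(0,1)$ such that
\begin{equation}\label{eq:stable}
h(x)\geq h(y)-L\|x-y\|\quad\text{for all }x\in X.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:exists}
If $D'$ is empty or has an isolated point, then there is a stable point.
\end{lemma}

\begin{proof}
If $D'=\emptyset$, then $h>0$ and we apply Theorem~\ref{thm:ekeland} with
$L=1/2$. Otherwise choose $p$ and $r>0$ with $U(p,2r)\cap D'=\{p\}$, and then
$d\in D$ with $0<\|d-p\|<r$. By Lemma~\ref{lem:h}(2) we have $h(d)<\|d-p\|$, so
$h(d)<L\|d-p\|$ for some $L\in(0,1)$. Theorem~\ref{thm:ekeland} gives $y$
satisfying \eqref{eq:stable} and $L\|d-y\|\leq h(d)$. Then $\|d-y\|<\|d-p\|$, so
$y\in U(p,2r)\setminus\{p\}$. Thus $y\notin D'$, that is, $h(y)>0$.
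\end{proof}

\begin{lemma}\label{lem:stable}
Let $y$ be stable and let $W$ be a neighborhood of $y$.
\begin{enumerate}
\item There is $\rho>0$ such that for all $x\in U(y,\rho)$ and $\eps>0$ some
stable $z\in W$ satisfies $h(z)+\|x-z\|<h(x)+\eps$.
\item For every $d\in D$ there is a stable point in $W\setminus V(d)$.
\item If $x$ is close enough to $y$, then $Px$ is an isolated point of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be as in \eqref{eq:stable}.

(1) Put $C=1+4/(1-L)$ and choose $\rho>0$ with $C\rho<h(y)$ and
$U(y,C\rho)\subseteq W$. Fix $x\in U(y,\rho)$ and $M\in[(1+L)/2,1)$. Let $z$ be
given by Theorem~\ref{thm:ekeland} for $x$ and the constant $M$. Then
$$
h(y)-L\|x-y\|-L\|x-z\|\leq h(z)\leq h(y)+\|x-y\|-M\|x-z\|.
$$
Hence $\|x-z\|\leq4\|x-y\|/(1-L)$ and $\|z-y\|<C\rho$. So $z\in W$, $h(z)>0$,
and $z$ is stable. Finally, $h(z)+\|x-z\|\leq h(x)+(1-M)C\rho$, and it remains
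to take $M$ close to $1$.

(2) Let $\rho$ be as above and $0<t<\rho$. Choose $a\in D\setminus\{d,Py\}$ with
$\|y-a\|<h(y)+(1-L)t$. Let $x\in[y,a]$ be at distance $t$ from $y$. Then
$\|x-a\|<h(y)-Lt\leq h(x)$, so $Px=a$ and $\eps=\|x-d\|-h(x)>0$. The point $z$
from (1) satisfies $\|z-d\|\geq\|x-d\|-\|x-z\|>h(z)$, so $z\notin V(d)$.

(3) Since $h$ vanishes on $D'$, \eqref{eq:stable} gives $\|y-p\|\geq h(y)/L$ for
all $p\in D'$. On the other hand, $\|y-Px\|\leq h(y)+2\|x-y\|<h(y)/L$ for $x$
near $y$.
\end{proof}

\subsection{Split pairs}

\begin{definition}
Points $x,x'\in X$ form a \emph{split pair} if, for some $\eps>0$, at most one
$d\in D$ satisfies
\begin{equation}\label{eq:common}
\|x-d\|<h(x)+\eps\quad\text{and}\quad\|x'-d\|<h(x')+\eps.
\end{equation}
\end{definition}

The next lemma is the main geometric step. A point $d$ as in \eqref{eq:common}
lets us push $y_1$ in the direction $x-d$ and $y_2$ in the direction $x'-d$ until
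they meet. The meeting point is close to two different points of $D$, which
bounds $h$ there from above.

\begin{lemma}\label{lem:push}
Suppose that $U=U(y,\rho)$ contains no split pair, and put
$s=\rho/(2(h(y)+\rho+1))$.
\begin{enumerate}
\item The function $h$ is convex on $U$.
\item Let $x\in U\cap\Omega$, and let $\ell$ be a continuous affine function with
$\ell\leq h$ on $U$ and $\ell(x)=h(x)$. Let $a_1,a_2\in D$ be distinct. Let
$y_1\in U(y,\rho/2)$ and $y_2\in X$ be such that $x'=x+(y_1-y_2)/s$ belongs to
$U$. If $\ell(y_1)-\|y_1-a_1\|>0$, then
$$
\ell(y_2)-\|y_2-a_2\|\leq s\big(h(x')-\ell(x')\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x,x'\in U$, $t\in[0,1]$ and $z=(1-t)x+tx'$. For every $\eps>0$ there is
$d\neq Pz$ satisfying \eqref{eq:common}. Then
$h(z)\leq\|z-d\|\leq(1-t)h(x)+th(x')+\eps$.

(2) Let $f$ be the linear part of $\ell$. Choose $\beta>0$ witnessing
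$x\in\Omega$ with $B(x,\beta)\subseteq U$, and fix $t\in(0,1)$ with
$t(h(x)+1)\leq\beta$. Given $\eps\in(0,1)$, take $d\neq Px$ satisfying
\eqref{eq:common}. Since $x+t(d-x)\in B(x,\beta)$, we have
$$
h(x)-tf(x-d)\leq h(x+t(d-x))\leq(1-t)\|x-d\|\leq(1-t)h(x)+\eps.
$$
Thus $f(x-d)\geq h(x)-\eps/t$. Consider the point
$$
z=y_1+s(x-d)=y_2+s(x'-d).
$$
It belongs to $U$, because $s\|x-d\|\leq s(h(y)+\rho+1)=\rho/2$. Using
Lemma~\ref{lem:h}(1) and both formulas for $z$, we get
\begin{align*}
\ell(y_1)+sh(x)-s\eps/t&\leq\ell(z)\leq h(z)\leq\max(\|z-a_1\|,\|z-a_2\|)\\
&\leq\max\big(\|y_1-a_1\|+sh(x),\ \|y_2-a_2\|+sh(x')\big)+s\eps.
\end{align*}
As $t$ does not depend on $\eps$, we may let $\eps\to0$. By hypothesis, the first
term in the maximum is less than $\ell(y_1)+sh(x)$. Therefore
$$
\ell(y_1)+s\ell(x)\leq\|y_2-a_2\|+sh(x').
$$
The left side equals $\ell(y_2)+s\ell(x')$, since $y_1+sx=y_2+sx'$.
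\end{proof}

\begin{proposition}\label{prop:split}
Every neighborhood of a stable point contains a split pair.
\end{proposition}

\begin{proof}
Suppose that $y$ is stable with constant $L$ and that $U=U(y,\rho)$ contains no
split pair. Then $h$ is convex on $U$. Let $s$ be as in Lemma~\ref{lem:push}, and
fix an integer $N\geq4/(1-L)$.

\emph{Step 1: a finite-dimensional limit of $h$ at $y$.}
By Lemma~\ref{lem:h}(2), for each $n\geq1$ there are distinct
$a_{n,1},\dots,a_{n,N}\in D$ with $h(y)<\|y-a_{n,i}\|<h(y)+1/n$. For
$\alpha\in\R^N$ put
$$
u_{n,i}=\frac{a_{n,i}-y}{\|a_{n,i}-y\|},\qquad
T_n\alpha=\sum_{i=1}^N\alpha_iu_{n,i},\qquad
g_n(\alpha)=h(y+T_n\alpha)-h(y).
$$
We equip $\R^N$ with $\|\cdot\|_1$, so that $\|T_n\|\leq1$. The functions $g_n$
are $1$-Lipschitz, vanish at $0$, are convex on $\{\|\alpha\|_1<\rho\}$, and
satisfy $g_n(\alpha)\geq-L\|\alpha\|_1$. By the Arzel\`a--Ascoli theorem a
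subsequence converges uniformly on bounded sets to a function $g_\infty$ with the
same properties. Its directional derivative at $0$,
$$
g(\alpha)=\lim_{m\to\infty}m\,g_\infty(\alpha/m),
$$
is convex, positively homogeneous and $1$-Lipschitz, and
$g(\alpha)\geq-L\|\alpha\|_1$. Passing to a subsequence and renumbering, we may
assume that $|g_m-g_\infty|\leq m^{-2}$ on the unit ball and that
\begin{equation}\label{eq:error}
0<\|y-a_{m,i}\|-h(y)\leq m^{-2}\quad\text{for all }m\text{ and }i.
\end{equation}
Then
\begin{equation}\label{eq:blowup}
m\,g_m(\alpha/m)\to g(\alpha)\quad\text{for all }\alpha\in\R^N.
\end{equation}

Being convex, $g$ is differentiable at some $c\in(1,2)^N$. Let $q=\nabla g(c)$.
Then $|q_i|\leq1$ for all $i$, and $q\cdot c=g(c)$ by homogeneity. If at most one
coordinate of $q$ were greater than $-1$, we would have
$$
-L\|c\|_1\leq q\cdot c\leq-\|c\|_1+4,
$$
contrary to $\|c\|_1>N\geq4/(1-L)$. So we may assume that $q_1>-1$ and $q_2>-1$.

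\emph{Step 2: supporting functions.}
By Lemma~\ref{lem:h}(3) there are $x_m\in\Omega$ with
$\|x_m-(y+T_mc/m)\|\leq m^{-2}$. We consider only large $m$, so $x_m\in U$.
Choose a continuous affine function $\ell_m\leq h$ on $U$ with
$\ell_m(x_m)=h(x_m)$. It is $1$-Lipschitz, since $h$ is. Define
$$
A_m(\alpha)=m\big(\ell_m(y+T_m\alpha/m)-h(y)\big).
$$
These are $1$-Lipschitz affine functions on $\R^N$. For each $\alpha$ we have
$A_m(\alpha)\leq m\,g_m(\alpha/m)$ when $m$ is large, and
$|A_m(c)-m\,g_m(c/m)|\leq2/m$. By \eqref{eq:blowup}, every cluster point of
$(A_m)$ is an affine minorant of $g$ which agrees with $g$ at $c$. The only such
function is $\alpha\mapsto q\cdot\alpha$. Hence
\begin{equation}\label{eq:Am}
A_m(\alpha)\to q\cdot\alpha\quad\text{for all }\alpha\in\R^N.
\end{equation}

\emph{Step 3: the contradiction.}
Since $g$ is differentiable at $c$ and $1+q_2>0$, there is $\tau>0$ such that
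$c'=c+(\tau/s)(1_1-1_2)$ satisfies
\begin{equation}\label{eq:tau}
s\big(g(c')-q\cdot c'\big)<\tau(1+q_2).
\end{equation}
For $i=1,2$ put $y_{m,i}=y+\tau u_{m,i}/m$, and let
$x_m'=x_m+(y_{m,1}-y_{m,2})/s$. All these points tend to $y$. For large $m$ we
have $\|y_{m,i}-a_{m,i}\|=\|y-a_{m,i}\|-\tau/m$. So \eqref{eq:error} and
\eqref{eq:Am} give
$$
m\big(\ell_m(y_{m,i})-\|y_{m,i}-a_{m,i}\|\big)\to\tau(1+q_i)>0
\quad\text{for }i=1,2.
$$
Moreover, $\|x_m'-(y+T_mc'/m)\|\leq m^{-2}$. So \eqref{eq:blowup} and
\eqref{eq:Am} give
$$
m\big(h(x_m')-\ell_m(x_m')\big)\to g(c')-q\cdot c'.
$$
For large $m$, Lemma~\ref{lem:push}(2) applies to $x_m$, $\ell_m$, $a_{m,i}$ and
$y_{m,i}$. Multiplying its conclusion by $m$ and passing to the limit, we obtain
$\tau(1+q_2)\leq s(g(c')-q\cdot c')$. This contradicts \eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{lem:branch}
Suppose that an open set $W$ contains a stable point. Then there are open sets
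$W_0,W_1\subseteq W$, each containing a stable point, such that
$P[W_0]\cap P[W_1]=\emptyset$.
\end{lemma}

\begin{proof}
Let $y\in W$ be stable and let $\rho$ be as in Lemma~\ref{lem:stable}(1). By
Proposition~\ref{prop:split} there is a split pair $x_0,x_1\in U(y,\rho)$. Fix
$\eps>0$ and $d^*\in D$ such that no $d\in D\setminus\{d^*\}$ satisfies
$\|x_i-d\|<h(x_i)+\eps$ for both $i=0$ and $i=1$. The sets
$$
G_i=\{z\in W:h(z)+\|x_i-z\|<h(x_i)+\eps\}
$$
are open and contain stable points. For $z\in G_i$ we have
$\|x_i-Pz\|\leq\|x_i-z\|+h(z)<h(x_i)+\eps$. Hence
$P[G_0]\cap P[G_1]\subseteq\{d^*\}$. By Lemma~\ref{lem:stable}(2), the sets
$W_0=G_0\setminus V(d^*)$ and $W_1=G_1$ are as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

If $D'$ is nonempty and has no isolated points, then it is a perfect subset of a
complete metric space, and so $|D|\geq|D'|\geq2^\omega$.

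Otherwise there is a stable point by Lemma~\ref{lem:exists}. By
Lemma~\ref{lem:stable}(3) it has an open neighborhood $W_\emptyset$ such that
$P[W_\emptyset]$ consists of isolated points of $D$. Apply
Lemma~\ref{lem:branch} repeatedly, each time shrinking the new sets to small
balls around stable points. We obtain open sets $W_\sigma$, for
$\sigma\in2^{<\omega}$, which contain stable points and satisfy
$$
\overline{W_{\sigma^\frown i}}\subseteq W_\sigma,\qquad
\diam W_{\sigma^\frown i}\leq2^{-|\sigma|},\qquad
P[W_{\sigma^\frown0}]\cap P[W_{\sigma^\frown1}]=\emptyset.
$$
Since $X$ is complete, for each $\xi\in2^\omega$ there is a point
$x_\xi\in\bigcap_nW_{\xi|n}$. The points $Px_\xi$ are pairwise distinct isolated
points of $D$. \hfill$\square$

\section{Negative results for superreflexive spaces}\label{sec:super}

Let $X$ be superreflexive, and let $p$ and $M$ be as in
Theorem~\ref{thm:pisier}. Fix $n$ with $Mn^{1/p}<n/2$ and put $\eta=2^{-n-1}$.

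\begin{lemma}\label{lem:shrink}
Let $a,b$ be distinct points of a Chebyshev set $D\subseteq X$. Then there are
distinct $a',b'\in D$ with $\|a'-b'\|\leq(1-\eta)\|a-b\|$ and
$\|a'-a\|\leq n\|a-b\|$.
\end{lemma}

\begin{proof}
After rescaling we may assume that $\|a-b\|=1$. For sequences $\sigma$ of at most
$n$ signs we define distinct points $a_\sigma,b_\sigma\in D$, starting from
$(a_\emptyset,b_\emptyset)=(a,b)$. Write $w_\sigma=b_\sigma-a_\sigma$ and
$m_\sigma=(a_\sigma+b_\sigma)/2$. Since $a_\sigma$ and $b_\sigma$ are equidistant
from $m_\sigma$, the point $Pm_\sigma$ differs from both. Moreover,
$e_\sigma=Pm_\sigma-m_\sigma$ has norm at most $\|w_\sigma\|/2$. Assign the pair
$(a_\sigma,Pm_\sigma)$ to $\sigma^\frown(+1)$ and the pair $(Pm_\sigma,b_\sigma)$
to $\sigma^\frown(-1)$. Then
$$
w_{\sigma^\frown(\pm1)}=w_\sigma/2\pm e_\sigma.
$$
By induction, $\|w_\sigma\|\leq1$ and $\|a_\sigma-a\|\leq|\sigma|$. So it is
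enough to find $\sigma\in\{\pm1\}^n$ with $\|w_\sigma\|\leq1-\eta$.

Suppose that there is none. The functions
$\xi_k(\sigma)=2\sigma_ke_{\sigma|(k-1)}$, for $1\leq k\leq n$, are martingale
differences on $\{\pm1\}^n$ with the uniform measure. They are bounded in norm by
$1$, and
$$
2^nw_\sigma=w_\emptyset+\sum_{k=1}^n2^{k-1}\xi_k(\sigma).
$$
Fix $\sigma$ and a norm-one functional $f$ with $f(w_\sigma)=\|w_\sigma\|$. Then
$$
\big(1-f(w_\emptyset)\big)+\sum_{k=1}^n2^{k-1}\big(1-f(\xi_k(\sigma))\big)
=2^n(1-\|w_\sigma\|)<\tfrac12.
$$
All terms on the left are nonnegative, so
$\|\sum_k\xi_k(\sigma)\|\geq\sum_kf(\xi_k(\sigma))>n-\frac12\geq n/2$. This holds
for every $\sigma$, contrary to Theorem~\ref{thm:pisier} and the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Starting from $(a_0,b_0)=(a,b)$, Lemma~\ref{lem:shrink} gives pairs of distinct
points $a_j,b_j\in D$ with $\|a_j-b_j\|\leq(1-\eta)^j\|a-b\|$ and
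$\|a_{j+1}-a_j\|\leq n(1-\eta)^j\|a-b\|$. The sequences $(a_j)$ and $(b_j)$ have
a common limit in $B(a,(n/\eta)\|a-b\|)$. Since $a_j\neq b_j$, this limit is an
accumulation point of $D$.
\end{proof}

\section{Positive results for normed spaces}\label{sec:normed}

In this section $\kappa\geq\aT$, and we construct the space and the set in
Theorem~\ref{thm:normed}(2). As in \cite{klee}, each new point of $D$ uses a new
coordinate. As in \cite{ks}, it takes care of a whole compact set of uncovered
points. To do so with a single point we extend the norm by prescribing a convex
distance function, in the manner of Kat\v{e}tov \cite{katetov}. The cells will be
balls of a variable radius $\psi$. Strict convexity of $\psi$ on orthants will
prevent ties between different compact sets.

\subsection{The radius function}

Fix $0=L_{-1}<L_0<L_1<\dots<1/2$. For $n\geq0$ put $\gamma_n=(L_n-L_{n-1})/3$ and
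$\varphi_n(r)=(L_{n-1}+\gamma_n)r+\gamma_n(1-e^{-r})$. On $[0,\infty)$ the
function $\varphi_n$ is strictly concave, and
$$
L_{n-1}+\gamma_n\leq\varphi_n'\leq L_n-\gamma_n.
$$
We will choose disjoint sets $\Gamma_n$ with $|\Gamma_0|=\kappa$ and
$|\Gamma_n|\leq\kappa$. Put $X_n=c_{00}(\Gamma_0\cup\dots\cup\Gamma_n)$ and
$X_{-1}=\emptyset$. For a finitely supported $x$ let
$$
\Theta(x)=\sum_n\sum_{k\in\Gamma_n}\varphi_n(|x(k)|),\qquad
\psi(x)=1+e^{-\Theta(x)}\in(1,2].
$$
An \emph{orthant} is the set of all vectors with a given finite support and given
signs on it. The function $\psi$ is strictly convex on each orthant.

By recursion we define norms on the spaces $X_n$, each extending the previous
one. For $k\in\Gamma_n$ with $n\geq1$ we also define a point $d_k\in X_n$ and a
compact set $K_k\subseteq X_{n-1}$. For $k\in\Gamma_1\cup\dots\cup\Gamma_n$ write
$$
V_k^n=\{x\in X_n:\|x-d_k\|\leq\psi(x)\}.
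$$
We require the following.
\begin{enumerate}
\item[(a)] $\frac12\|x\|_1\leq\|x\|\leq\|x\|_1$ on $X_n$, and $\Theta$ (hence
also $\psi$) is $L_n$-Lipschitz on $X_n$.
\item[(b)] If $x\in V_k^n$ and $x(k)=0$, then $x\in K_k$ and
$\|x-d_k\|=\psi(x)$.
\item[(c)] The sets $V_k^n$ are pairwise disjoint and cover $X_{n-1}$.
\end{enumerate}
For $n=0$ we take the norm $\|\cdot\|_1$, and there are no sets $V_k^0$. Suppose
that $X_n$ has been constructed, and put $L=L_n$ and $\gamma=\gamma_{n+1}<1/6$.
We call the indices in $\Gamma_1\cup\dots\cup\Gamma_n$ \emph{old} and those in
$\Gamma_{n+1}$ \emph{new}.

\subsection{Extending the norm}

Let $R=X_n\setminus\bigcup_kV_k^n$. Orthants contained in $X_{n-1}$ are disjoint
from $R$. Any other orthant $O$ of $X_n$ is disjoint from $X_{n-1}$, so by (b) it
meets only finitely many sets $V_k^n$. Hence $R\cap O$ is open in the
finite-dimensional span of $O$. Put $\delta(x)=\gamma e^{-\Theta(x)}/20$.
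Partition $R\cap O$ into countably many half-open dyadic cubes $Q$ with
$\overline Q\subseteq R\cap O$ and $\diam Q\leq\min_{\overline Q}\delta$. By
Theorem~\ref{thm:brian}, each cube can be partitioned into at most $\aT$ compact
sets.

Doing this for all orthants, we obtain a partition $(K_k)_{k\in\Gamma_{n+1}}$ of
$R$ into at most $\kappa$ nonempty compact sets. Choose $x_k\in K_k$ and put
$$
\delta_k=\delta(x_k),\qquad d_k=x_k+\psi(x_k)1_k.
$$
The set $\conv K_k$ lies in $R$ and in a single orthant, and its diameter is at
most $\delta_k<1/120$.

Let $\|\cdot\|$ on $X_{n+1}$ be the Minkowski functional of the convex hull of
the unit ball of $X_n$ and the vectors $\pm(d_k-v)/\psi(v)$, where $k$ is new and
$v\in K_k$. In particular, $\|1_k\|\leq1$. A linear functional $f$ is dominated
by $\|\cdot\|$ if and only if $\|f|X_n\|\leq1$ and, for every new $k$,
\begin{equation}\label{eq:dual}
|f(d_k-v)|\leq\psi(v)\quad\text{for all }v\in K_k.
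\end{equation}
We write the elements of $X_{n+1}$ as $y+t$, where $y\in X_n$ and
$t=\sum_jt_j1_j\in c_{00}(\Gamma_{n+1})$.

If $\|f|X_n\|\leq1$ and $|f(1_k)|\leq1-2\delta_k$, then \eqref{eq:dual} holds for
$k$. Indeed,
$$
|f(d_k-v)|\leq\delta_k+(1-2\delta_k)\psi(x_k)\leq\psi(x_k)-\delta_k\leq\psi(v).
$$
Consequently,
\begin{equation}\label{eq:sum}
\|y\|+\sum_j(1-2\delta_j)|t_j|\leq\|y+t\|\leq\|y\|+\sum_j|t_j|.
\end{equation}
So we have defined a norm which extends that of $X_n$. It satisfies (a), since
$\varphi_{n+1}'\leq L_{n+1}-\gamma\leq(1-2\delta_j)L_{n+1}$.

For new $k$ and $y\in X_n$ let
$$
u_k(y)=\min\big\{\|y-z\|+w:(z,w)\in\conv\{(v,\psi(v)):v\in K_k\}\big\}.
$$
The minimum is taken over a compact convex set. The function $u_k$ is convex and
$1$-Lipschitz, and $u_k\leq\psi$ on $K_k$. If $(z,w)$ attains the minimum, then
$z\in\conv K_k$ and $w\geq\psi(z)$. Hence
\begin{equation}\label{eq:u}
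u_k(y)\geq\|y-z\|+\psi(z)\geq\psi(y).
\end{equation}
If $u_k(y)=\psi(y)$, then $y=z$ because $L<1$, and $w=\psi(z)$. In this case
$y\in K_k$, by strict convexity of $\psi$.

\begin{lemma}\label{lem:distance}
For new $k$ and $y+t\in X_{n+1}$ we have
$$
\|y+t-d_k\|\geq u_k(y)-|t_k|+\sum_{j\neq k}(1-2\delta_j)|t_j|.
$$
\end{lemma}

\begin{proof}
Let $f\in X_n^*$ be a subgradient of $u_k$ at $y$, so that $\|f\|\leq1$. Extend
it by $f(d_k)=f(y)-u_k(y)$ and $f(1_j)=(1-2\delta_j)\sgn t_j$ for new $j\neq k$.
For $v\in K_k$ we have
\begin{align*}
f(v-d_k)&=u_k(y)+f(v-y)\leq u_k(v)\leq\psi(v),\\
f(d_k-v)&\leq\|y-v\|-u_k(y)\leq\delta_k\leq\psi(v).
\end{align*}
So \eqref{eq:dual} holds for all new indices, and the extension has norm at most
$1$. In particular, $|f(1_k)|\leq1$. Now evaluate $f$ at $y+t-d_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normed}}

We first check (b) and (c) for $n+1$. Let $x=y+t$ and note that
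$\psi(x)\leq\psi(y)$.

If $k$ is old and $x\in V_k^{n+1}$, then by \eqref{eq:sum}
$$
\|y-d_k\|+\tfrac12\|t\|_1\leq\psi(x)\leq\psi(y).
$$
So $y\in V_k^n$, and $t=0$ whenever $\|y-d_k\|=\psi(y)$. This proves (b) for old
$k$ and shows that cells with old indices remain disjoint. If $k$ is new,
$x\in V_k^{n+1}$ and $t_k=0$, then Lemma~\ref{lem:distance} and \eqref{eq:u} give
$$
\psi(y)\geq\psi(x)\geq\|x-d_k\|\geq u_k(y)+\tfrac12\|t\|_1
\geq\psi(y)+\tfrac12\|t\|_1.
$$
Thus $t=0$ and $u_k(y)=\psi(y)$, which proves (b) for new $k$. The cells cover
$X_n$, since $K_k\subseteq V_k^{n+1}$ for new $k$.

It remains to exclude $x\in V_k^{n+1}\cap V_i^{n+1}$, where $k$ is new and
$i\neq k$. For such $x$ we have $\|x-d_k\|\leq2$. So \eqref{eq:sum} gives
$\|y-x_k\|\leq2$ and $|t_k|\leq5$, whence $\gamma|t_k|\leq1$. If $z\in X_n$ and
$\|z-x_k\|\leq2$, then $e^{-\Theta(z)}\geq e^{-1}e^{-\Theta(x_k)}$. As
$1-e^{-r}\geq r/2$ on $[0,1]$, for such $z$ we obtain
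\begin{equation}\label{eq:drop}
\Theta(x)-\Theta(z)\geq\gamma|t_k|\quad\Longrightarrow\quad
\psi(z)-\psi(x)\geq\tfrac12e^{-\Theta(z)}\gamma|t_k|\geq3\delta_k|t_k|.
\end{equation}
We also have
\begin{equation}\label{eq:theta}
\Theta(x)-\Theta(y)\geq(L+\gamma)|t_k|.
\end{equation}

\textbf{Case 1:} $i$ is new. By symmetry we may assume that
$\delta_i|t_i|\leq\delta_k|t_k|$. Adding the estimates of
Lemma~\ref{lem:distance} for $i$ and $k$ and using \eqref{eq:u}, we get
$$
2\psi(x)\geq2\psi(y)-4\delta_k|t_k|.
$$
By \eqref{eq:theta} and \eqref{eq:drop} with $z=y$, we have
$2\psi(x)\leq2\psi(y)-6\delta_k|t_k|$. Hence $t_k=t_i=0$. Now (b) gives
$x\in K_i\cap K_k$, which is impossible.

\textbf{Case 2:} $i$ is old. Let $z\in\conv K_k$ be as in \eqref{eq:u}. Since
$z\in R$, we have $\|z-d_i\|>\psi(z)$. By \eqref{eq:sum} and
Lemma~\ref{lem:distance},
\begin{align*}
\psi(x)&\geq\|x-d_i\|>\psi(z)-\|y-z\|+(1-2\delta_k)|t_k|,\\
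\psi(x)&\geq\|x-d_k\|\geq\psi(z)+\|y-z\|-|t_k|.
\end{align*}
So $\Delta=\psi(x)-\psi(z)$ satisfies $\Delta>-\delta_k|t_k|$ and
$\|y-z\|\leq|t_k|+\Delta$. By \eqref{eq:theta} and (a),
$$
\Theta(x)-\Theta(z)\geq(L+\gamma)|t_k|-L\|y-z\|\geq\gamma|t_k|-L\Delta.
$$
If $\Delta>0$, then $\Delta\leq\Theta(z)-\Theta(x)\leq L\Delta$, which is absurd.
If $\Delta\leq0$, then \eqref{eq:drop} gives $\Delta\leq-3\delta_k|t_k|$,
contrary to $\Delta>-\delta_k|t_k|$. This completes the recursion.

Let $X=\bigcup_nX_n$, which we identify with $c_{00}(\kappa)$, and let $D$ be the
set of all points $d_k$. By (a), the norm of $X$ is equivalent to $\|\cdot\|_1$.
By (c), for each $x\in X$ there is exactly one $k$ with $\|x-d_k\|\leq\psi(x)$.
Thus $D$ is a Chebyshev set and $V(d_k)=\{x:\|x-d_k\|\leq\psi(x)\}$. Since
$1<\psi\leq2$, we have $B(d_k,1)\subseteq V(d_k)\subseteq B(d_k,2)$.
\hfill$\square$

\end{document}
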